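# Exact critical logarithm in the entanglement of lattice bosons with cavity-mediated long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical ground-state entanglement entropy of the two-dimensional Bose-Hubbard model with cavity-mediated infinite-range interactions. A harmonic treatment by Sharma *et al.* found a logarithmic term at the superfluid-supersolid transition, with a prefactor that depends on an auxiliary regularizing field. We obtain this term without regularization. On a lattice of $N=L^2$ sites the cavity adds $\frac16\log N+F(y)+\text{const}$ to the entropy. Here $y$ is the scaled distance from the transition, and $F$ is the Shannon entropy of the ground-state density of a quartic oscillator. For fillings above a fixed power of $L$ we prove this for the full interacting Hamiltonian, with the constant in closed form and a vanishing error. At fixed filling we derive it from a replica $1/N$ expansion, under stated assumptions on the superfluid. Together with the known Goldstone term, the prefactor of $\log L$ is $5/6$.

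*Introduction.* The growth of the entanglement entropy (EE) with subsystem size distinguishes quantum phases and the transitions between them [1]. For a bipartition $\mathbb A/\mathbb B$ of the ground state, the EE is $S=-\mathrm{Tr}\,\rho_{\mathbb A}\log\rho_{\mathbb A}$. For a strip of an $L\times L$ torus one expects

$$S=AL+B\log L+O(1).\tag{1}$$

In ordered phases with short-range interactions, each Goldstone mode contributes $1/2$ to $B$ [2,3]. With purely global interactions there is no area term. For the critical Lipkin-Meshkov-Glick (LMG) model, Barthel, Dusuel and Vidal obtained $S\simeq\frac16\log N$ from a scaling hypothesis, supported by perturbation theory and numerics [4]. Their method uses permutation symmetry, which short-range couplings destroy.

Sharma, Jäger, Kraus, Roscilde and Morigi studied lattice bosons in a cavity, where both kinds of interaction compete [5]. Using a harmonic slave-boson theory, they found a spike in $B$ at the superfluid (SF) to supersolid (SS) transition and traced it to a soft roton. The harmonic EE diverges there even at finite size, so they added a field $h\propto L^{-\kappa}$. Their fits gave $B\approx0.9$ for $\kappa=4$ and $B\approx0.8$ for $\kappa=2$, and they left the true value open. Later work has treated photon-matter entanglement at cavity transitions [6] and upper bounds for gapped long-range systems [7]. To our knowledge, the critical $B$ has not been determined.

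In this Letter we determine it, together with the shape of the spike.

*Extended Bose-Hubbard model.* We consider $M=nN$ bosons on a periodic square lattice with $N=L^2$ sites and even $L$. The Hamiltonian is [5,8]

$$\hat H=\hat H_{\rm BH}-\frac{U_{\rm LR}}N\hat D^2,\qquad \hat D=\sum_r(-1)^{r_x+r_y}\hat n_r,$$

$$\hat H_{\rm BH}=-t\sum_{\{r,r'\}}(\hat b_r^\dagger\hat b_{r'}+{\rm H.c.})+\frac{U_0}2\sum_r\hat n_r(\hat n_r-1),\tag{2}$$

where $\{r,r'\}$ runs over nearest-neighbor bonds. The ground state is unique and positive in the number basis.

Subsystem $\mathbb A$ consists of $fL$ adjacent columns; Ref. [5] has $f=1/2$. We isolate the effect of the cavity through

$$\delta S=S-S_{\rm BH},$$

where $S_{\rm BH}$ is the EE of the exact ground state of $\hat H_{\rm BH}$ with the same $L,M,t,U_0$.

*Anharmonic roton mode.* We first take large filling, with $g=nU_0$ and $v=nU_{\rm LR}$ of order $t$. Hopping, onsite repulsion and the cavity then all contribute at leading order. The roton coordinate $x=D/\sqrt M$ is governed by

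$$\hat H_x=-8t\,\partial_x^2+(v_c-v)x^2+\frac{t\,x^4}{2M},\qquad v_c=2t+\frac g2.\tag{3}$$

At the SS/SF transition, $v=v_c$, only the quartic term confines the roton. With

$$x=\sigma\xi,\qquad\sigma=(16M)^{1/6},\qquad y=\frac{(v_c-v)\sigma^4}{8t},\tag{4}$$

we have $\hat H_x=8t\sigma^{-2}(-\partial_\xi^2+y\xi^2+\xi^4)$. This oscillator and its $M^{-1/3}$ gap are familiar from collective models [9,10]. What is new here is the spatial entanglement that it generates on top of an area law.

Let $\psi_y$ be the normalized ground state of $-\partial_\xi^2+y\xi^2+\xi^4$, and define

$$F(y)=-\int\psi_y^2\log\psi_y^2\,d\xi.\tag{5}$$

We also need the entropy of a Gaussian mode, $s(\nu)=(\nu+\frac12)\log(\nu+\frac12)-(\nu-\frac12)\log(\nu-\frac12)$, and

$$\nu_\gamma=\tfrac12\sqrt{1+f(1-f)(1-\gamma)^2/\gamma}.$$

*Entanglement singularity at large filling.* The following statement concerns the exact ground state of Eq. (2). It is proved in Secs. S1 and S2 of the Supplemental Material (SM).

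**Theorem.** There is an absolute constant $p$ with the following property. Fix $t,g>0$, let $L\to\infty$ with $n\ge L^p$, and keep $f$ in a compact subset of $(0,1)$.

(a) Uniformly for bounded $y$,

$$\delta S=\frac16\log(16M)+F(y)+\frac12\log\frac{e\,f(1-f)}{8\pi}+\frac14\log\Big(1+\frac g{4t}\Big)+O(L^{-1/2}).\tag{6}$$

(b) For fixed $0\le v<v_c$,

$$\delta S=s(\nu_\gamma)+O(L^{-1/2}),\qquad\gamma=\sqrt{1-v/v_c}.\tag{7}$$

The cavity therefore adds a bounded entropy inside the SF phase, and $\frac13\log L+\frac16\log n+O(1)$ at the transition. The reason is that the staggered densities of $\mathbb A$ and $\mathbb B$ agree to within $O(1)$ in the units of $x$, while their common value spreads over a range $\sigma$. The two regions share a variable with about $\sigma$ distinguishable values, distributed according to $\psi_y^2$.

Expanding around the minima of the quartic potential gives

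$$F(y)\simeq\tfrac12\log(\pi e)+\begin{cases}-\frac14\log y-\frac34y^{-3/2},&y\to+\infty,\\[2pt]-\frac14\log(2|y|)+\log2,&y\to-\infty.\end{cases}\tag{8}$$

So $F$ peaks at finite $y$, and it contains the $\log2$ of the two checkerboard patterns.

Equation (8) allows an independent check. Formally setting $g=0$ and $v=1/4$ gives the LMG model of $M$ spins in a field $\Gamma=8t$, with $y^{3/2}=2M(\Gamma-1)^{3/2}$ just above $\Gamma=1$. Equations (6) and (8) then reproduce the constants of Ref. [4] on both sides of the transition. They also reproduce its finite-size correction $-3/[8M(\Gamma-1)^{3/2}]$. Equation (7) has the form of the harmonic LMG entropy found there.

*Entanglement singularity at fixed filling.* At fixed $n$ and $U_0/t$ we use the exact response functions of the interacting superfluid. Let $\omega_l$ be the excitation energies of $\hat H_{\rm BH}$, and set

$$m_j=\frac1N\sum_{l\neq0}\frac{|\langle l|\hat D|0\rangle|^2}{\omega_l^{\,j}}.$$

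Write the ground-state energy per site of $\hat H_{\rm BH}-h\hat D$, at fixed $M$, as $\mathcal E(h)=\mathcal E(0)-m_1h^2+\lambda h^4+\dots$. A continuous transition lies at $U_{\rm LR}=1/(4m_1)$, and the scaling variable is

$$y=4m_3\,\sigma_\phi^4\Big(\frac1{4U_{\rm LR}}-m_1\Big),\qquad\sigma_\phi=\Big(\frac N{4m_3\lambda}\Big)^{1/6}.\tag{9}$$

In Sec. S3 we find, for the Rényi entropy of order $\alpha$,

$$\delta S_\alpha=\frac16\log N+\frac1{1-\alpha}\log\int\psi_y^{2\alpha}d\xi+C_\alpha+o(1),\tag{10}$$

where $C_\alpha$ is independent of $N$ and $y$. The second term tends to $F(y)$ as $\alpha\to1$.

Unlike the Theorem, Eq. (10) is not mathematically rigorous. It is the leading order of a $1/N$ expansion, and it rests on clustering assumptions and on continuation from integer $\alpha$. It involves no expansion in $U_0/t$ or $1/n$.

*Scaling of the EE.* We take the Goldstone term $S_{\rm BH}=AL+\frac12\log L+O(1)$ from Refs. [2,3]. Adding Eq. (10) gives

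$$B=\frac12+\frac13=\frac56\tag{11}$$

along the continuous SS/SF line, with the same $A$ as without the cavity. The spike has height $\frac13\log L+O(1)$, width of order $L^{-4/3}$ in the coupling, and profile $F(y)$. Its leading correction decays slowly, as $L^{-1/3}$. Equation (11) also holds at fixed chemical potential (Sec. S3.3).

We can now interpret the regularization of Ref. [5]. At the mean-field critical point, a field $h$ induces an order parameter and a roton frequency that both scale as $h^{1/3}$. Inserting $\gamma\propto L^{-\kappa/3}$ in $s(\nu_\gamma)$ gives the asymptotic value $B=\frac12+\frac\kappa6$. Only $\kappa=2$ reproduces Eq. (11), and the corresponding fit $B\approx0.8$ is consistent with $5/6$. The fit for $\kappa=4$ lies between $5/6$ and that scheme's own limit, $7/6$.

*Conclusions.* The critical logarithm of the cavity Bose-Hubbard model is the entropy of one anharmonic collective coordinate. It adds to the area law and to the Goldstone logarithm, and its coefficient and profile do not depend on the short-range couplings. We have proved this at large filling; a rigorous proof at fixed filling remains open. The case $\alpha=2$ of Eq. (10) can be tested by quantum Monte Carlo or by two-copy interference [11].

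---

# Supplemental Material

## S1. Derivation of the anharmonic Hamiltonian

Here we approximate the exact ground state in norm. The constants $c,C>0$ depend only on the parameters held fixed in the Theorem.

Let $R=M^\delta$, with $\delta$ small and chosen at the end. We assume $n\ge L^{4/\delta}$, so that $N^2\le R$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le CR^kY$ with an absolute exponent $k$. Fixed powers of $L$ and of $\log M$ are then $\prec1$. We treat case (a) first.

### S1.1 Hamiltonian in the number basis

Set $q_r=(n_r-n)/\sqrt n$, so that $q$ lies in the hyperplane $\mathcal V=\{\sum_rq_r=0\}$. Decompose $q=xu+w$, where $u_r=(-1)^{r_x+r_y}/\sqrt N$ and $w\perp u$.

For a bond $b=\{r,r'\}$ with $r$ even, let $d_b=(\delta_r-\delta_{r'})/\sqrt n$ and $c_b=\sqrt{(n_r+1)n_{r'}}$. Up to an additive constant, for real $\Psi$,

$$\langle\Psi,\hat H\Psi\rangle=t\sum_{b,q}c_b\,[\Psi(q+d_b)-\Psi(q)]^2+\sum_qV\Psi^2,\tag{S1}$$

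$$V=t\sum_b\Big[n_r+n_{r'}+1-\sqrt{(n_r+1)n_{r'}}-\sqrt{n_r(n_{r'}+1)}\Big]+\frac g2|q|^2-vx^2.$$

By Cauchy-Schwarz, each of the two sums of square roots is at most $2\sqrt{(M+N)^2-D^2}$. Using $\sqrt{1-z}\le1-z/2-z^2/8$ and $x^2\le M$, we find

$$V\ge\frac g2|w|^2+(v_c-v)x^2+\frac{tx^4}{16M}-CN.\tag{S2}$$

Define $\Xi=(|w|^2+x^4/M)^{1/2}$. Since $M(v_c-v)^2\to0$, Eq. (S2) gives $V\ge c\,\Xi^2-CN$.

### S1.2 Expansion around the uniform density

In the region $\Xi\le3R$ we have $|w|\prec1$ and $\theta:=x/\sqrt M\prec M^{-1/4}$. On the two sublattices, $n_r=n(1\pm\theta)+\sqrt n\,w_r$. Each bond joins opposite sublattices, so terms linear in $\theta$ cancel and

$$c_b=n\,[1+O_\prec(M^{-1/2})].\tag{S3}$$

For the same reason, the bracket in $V$ equals $(\sqrt{n_r}-\sqrt{n_{r'}})^2+O_\prec(M^{-1/2})$.

We now expand in $w$. The linear terms cancel, because $w$ sums to zero on each sublattice. This leaves

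$$\sum_b(\sqrt{n_r}-\sqrt{n_{r'}})^2=4M\big(1-\sqrt{1-\theta^2}\big)+\frac{\sqrt{1-\theta^2}}4\sum_b\Big(\frac{w_r}{1+\theta}-\frac{w_{r'}}{1-\theta}\Big)^2+O_\prec(M^{-1/2}).$$

Let $\epsilon$ be the lattice operator with symbol $\epsilon_k=2t(2-\cos k_x-\cos k_y)$. Expanding in $\theta$ gives $V=V_*+O_\prec(M^{-1/2})$ on $\Xi\le3R$, where

$$V_*=\tfrac14w\cdot(\epsilon+2g)w+(v_c-v)x^2+\frac{tx^4}{2M}+Y,\tag{S4}$$

$$Y=-2t\,\theta\,\mathbf 1_{\Xi\le3R}\sum_r(-1)^{r_x+r_y}w_r^2.$$

Inside this region both $V_*$ and $|\nabla V_*|$ are $\prec1$.

On $L^2(\mathcal V)$ consider

$$\hat H_*=-\nabla\cdot\epsilon\nabla+V_*=\hat H_w+\hat H_x+Y.$$

The harmonic part $\hat H_w$ has frequencies $\sqrt{\epsilon_k(\epsilon_k+2g)}\ge\omega_{\min}\ge c/L$. Its ground state is

$$\Phi(w)\propto e^{-w\cdot Ww/2},\qquad W_k=\tfrac12\sqrt{1+2g/\epsilon_k}.$$

We write $W_\pi=\frac12\sqrt{1+g/4t}$ for the value of this symbol at $k=(\pi,\pi)$. The ground state of $\hat H_w+\hat H_x$, with energy $E_*\le CN$, is

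$$\Psi_*=\psi(x)\Phi(w),\qquad\psi(x)=\sigma^{-1/2}\psi_y(x/\sigma).$$

Let $P$ project onto $\Phi$ in the variable $w$. Translating $w$ by one site preserves $\Phi$ and reverses the sign of $Y$, so $PYP=0$. For normalized $\varphi$ it follows that

$$|\langle\varphi,Y\varphi\rangle|\le2\|Y\|\,\|P^\perp\varphi\|\le\tfrac12\omega_{\min}\|P^\perp\varphi\|^2+2\|Y\|^2/\omega_{\min}.$$

Here $\|Y\|\prec M^{-1/4}$, and the gap of $\hat H_x$ is at least $cM^{-1/3}$. Hence

$$\langle\varphi,\hat H_*\varphi\rangle\ge E_*+cM^{-1/3}\big(1-|\langle\Psi_*,\varphi\rangle|^2\big)-O_\prec(M^{-1/2}).\tag{S5}$$

### S1.3 From integer to continuous occupations

The allowed $q$ lie on a lattice in $\mathcal V$. We choose the fundamental cell

$$\mathcal C=\mathcal C_{\mathbb A}+\mathcal C_{\mathbb B}+[-\tfrac12,\tfrac12)\,\zeta,\qquad\zeta=\frac1{\sqrt n}\Big(\frac{\mathbf 1_{\mathbb A}}{|\mathbb A|}-\frac{\mathbf 1_{\mathbb B}}{|\mathbb B|}\Big).$$

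Here $\mathcal C_{\mathbb A}$ is the parallelepiped spanned by the vectors $(\delta_r-\delta_{r_0})/\sqrt n$, with $r\in\mathbb A$ and a fixed $r_0\in\mathbb A$. The cell $\mathcal C_{\mathbb B}$ is analogous. A shift by $\zeta$ raises the particle number $M_{\mathbb A}$ by one.

We identify lattice wave functions isometrically with functions that are constant on each cell. Define

$$\mathcal T(\varphi)=tn\sum_b\|\varphi(\cdot+d_b)-\varphi\|^2,\qquad\mathcal T_*(\varphi)=tn\sum_b\|d_b\cdot\nabla\varphi\|^2.$$

The second form is the kinetic energy of $\hat H_*$. Two maps compare these forms.

First, let $\Pi$ average over cells. It is a contraction and commutes with lattice shifts. On a convex cell, the Poincaré inequality $\|\varphi-\text{mean}\|\le\pi^{-1}\,\text{diam}\,\|\nabla\varphi\|$ holds in any dimension [12]. Thus

$$\mathcal T(\Pi\varphi)\le\mathcal T_*(\varphi),\qquad\|\Pi\varphi-\varphi\|^2\prec\mathcal T_*(\varphi)/M.\tag{S6}$$

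Second, let $J$ average over the translations by $\sum_bs_bd_b$, with independent uniform $s_b\in[0,1]$. For a step function $\Psi$,

$$\mathcal T_*(J\Psi)\le\mathcal T(\Psi),\qquad\|J\Psi-\Psi\|^2\prec\mathcal T(\Psi)/M.\tag{S7}$$

The first bound follows from $d_b\cdot\nabla\int_0^1\Psi(\cdot+sd_b)\,ds=\Psi(\cdot+d_b)-\Psi$. For the second, take $|a|\prec M^{-1/2}$. Then $\|\Psi(\cdot+a)-\Psi\|^2$ is an average of the same quantity over lattice vectors of length $\prec M^{-1/2}$. Each of these is a sum of $\prec1$ vectors $\pm d_b$.

### S1.4 The exact ground state

Let $\Psi$ be the exact ground state and $E$ its energy. For a trial state, we cut off $\Psi_*$ smoothly at $\Xi\sim R$ and apply $\Pi$. The cutoff error is smaller than any power of $1/M$. Equations (S3), (S4) and (S6) give

$$E\le E_*+O_\prec(M^{-1/2}).\tag{S8}$$

Next we localize $\Psi$ by Agmon's method [13]. The eigenvalue equation gives

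$$\langle e^\Xi\Psi,(\hat H-E)e^\Xi\Psi\rangle=t\sum_{b,q}c_b\Psi(q)\Psi(q+d_b)\big[e^{\Xi(q+d_b)}-e^{\Xi(q)}\big]^2.$$

One hop changes $\Xi$ by at most $C/\sqrt n$, and $c_b\le M$. The right side is therefore at most $CN^2\|e^\Xi\Psi\|^2$. With Eq. (S2), we obtain

$$\sum_q(\Xi^2-CN^2)e^{2\Xi}\Psi^2\le0,\qquad\text{hence}\qquad\sum_qe^{2\Xi}\Psi^2\le e^{CN}.$$

So the region $\Xi>R$ has probability at most $e^{-R}$.

Because $\|\hat H\|\le CM^2$, the truncated state $\Psi'=\mathbf 1_{\Xi\le R}\Psi$ has energy $E$ up to a negligible error. In particular, $\mathcal T(\Psi')\prec1$. Equations (S3), (S4) and (S7) give

$$\langle J\Psi',\hat H_*J\Psi'\rangle\le E+O_\prec(M^{-1/2}),\qquad\|J\Psi'-\Psi\|\prec M^{-1/2}.$$

Combining this with Eqs. (S5) and (S8), and fixing the sign by positivity, we obtain

$$\|\Psi-\Psi_*\|\prec M^{-1/12}.\tag{S9}$$

For fixed $v<v_c$, including $v=0$, we repeat these steps with $\Xi=|q|$, as Eq. (S2) allows. Both $Y$ and $x^4/M$ are then $\prec M^{-1/2}$ on $\Xi\le3R$ and can be dropped. Equation (S9) holds with the same $\Phi$, and with $\psi\propto e^{-\gamma W_\pi x^2/2}$ and $\gamma=\sqrt{1-v/v_c}$.

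## S2. Entanglement entropy of the ground state

Here we turn Eq. (S9) into the Theorem.

### S2.1 Continuity bound and Gaussian states

We regard a bipartite wave function as a kernel. Its singular values $s_i$ are the Schmidt coefficients, and its trace norm is $\|\varphi\|_1=\sum_is_i$. Mirsky's inequality [14] states that ordered singular values obey $\sum_i|s_i-s_i'|^k\le\|X-X'\|_k^k$ for $k=1,2$.

If two normalized states have trace norms at most $K$, then

$$|S(\varphi)-S(\varphi')|\le C\,\|\varphi-\varphi'\|\,(2+\log K).\tag{S10}$$

To prove this, note that $|\partial_s(s^2\log s^2)|\le Cs^{1-\beta}/\beta$ for $0<s\le1$ and $0<\beta\le\frac12$. With $\bar s_i=\max(s_i,s_i')$, the Cauchy-Schwarz and Mirsky inequalities bound the left side of Eq. (S10) by

$$\frac C\beta\,\|\varphi-\varphi'\|\Big(\sum_i\bar s_i^{\,2-2\beta}\Big)^{1/2}.$$

By Hölder's inequality the sum is at most $2K^{2\beta}$. We then choose $\beta=1/(2+\log K)$.

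For a Gaussian $e^{-q\cdot\Omega q/2}$, let $c_i$ be the singular values of $\Omega_{\mathbb{AA}}^{-1/2}\Omega_{\mathbb{AB}}\Omega_{\mathbb{BB}}^{-1/2}$. Local linear changes of variables split the state into two-mode states with $2\nu_i=(1-c_i^2)^{-1/2}$ [15]. Each has entropy $s(\nu_i)$ and trace norm $[(1+c_i)/(1-c_i)]^{1/4}$. Set

$$\Delta=\frac{\det\Omega_{\mathbb{AA}}\det\Omega_{\mathbb{BB}}}{\det\Omega}=\prod_i(2\nu_i)^2.$$

Then

$$S=\tfrac12\log\Delta+\sum_i\chi(c_i),\qquad\log\|\varphi\|_1\le\tfrac14\log\Delta+\tfrac12\sum_ic_i,\tag{S11}$$

where $\chi(c)=s(\nu)-\log2\nu$. The function $\chi$ is Lipschitz on all of $[0,1]$. Near $0$ it behaves as $c^2\log(1/c)$, and near $1$ it is analytic in $1-c^2$.

### S2.2 From the square lattice to a ring

Let $\Psi_*^\sharp$ be $\Psi_*$ averaged along $\zeta$ over each unit interval of $M_{\mathbb A}$, and normalized. Then $\|\Psi_*^\sharp-\Psi_*\|\prec M^{-1/2}$.

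Both $\Psi_*^\sharp$ and the step function $\Psi$ are bipartite states with local spaces $\ell^2(\mathbb Z)\otimes L^2(\mathcal V_{\mathbb A})$ and $\ell^2(\mathbb Z)\otimes L^2(\mathcal V_{\mathbb B})$. The first factor records the local particle number, and $\mathcal V_{\mathbb A},\mathcal V_{\mathbb B}$ are the local zero-sum subspaces. By our choice of cell, passing to step functions is a product of local isometries. It therefore preserves the EE of $\Psi$.

A Fourier transform along the columns is also local, and $\Psi_*$ factorizes over the sectors $\pm k_y$. The particle-number constraints and $\zeta$ lie in $k_y=0$, whereas $u$ lies in $k_y=\pi$. Therefore

$$\Psi_*^\sharp=\Theta\otimes\varphi_\psi.$$

The factor $\Theta$ is the same with and without the cavity. The factor $\varphi_\psi=\psi(x)\Phi_\pi(w)$ describes a ring of $L$ oscillators.

All trace norms involved are at most $M^{CN}$:

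- The Schmidt rank of $\Psi$ is at most $(M+1)^N$.
- Before averaging, each fixed-$M_{\mathbb A}$ slice of $\Theta$ is a displaced Gaussian with $\frac12\le\Omega\le CL$. Its trace norm is at most $(CL)^N$ times its norm. These norms are Gaussian in $M_{\mathbb A}$, with width $O(\sqrt M)$.
- The factor $\varphi_\psi$ is bounded in Secs. S2.3 and S2.4.

Applying Eqs. (S9) and (S10) with and without the cavity gives

$$\delta S=S(\varphi_\psi)-S(\varphi^{1})+O_\prec(M^{-1/12}).\tag{S12}$$

Here $\varphi^\gamma$ denotes the ring state with $\psi\propto e^{-\gamma W_\pi x^2/2}$.

### S2.3 Gaussian roton

We show that, uniformly in $0<\gamma\le1$,

$$S(\varphi^\gamma)-S(\varphi^1)=s(\nu_\gamma)+O(L^{-1/2}),\qquad\|\varphi^\gamma\|_1\le C\gamma^{-1/4}.\tag{S13}$$

Let $W$ now denote the $L\times L$ circulant matrix with symbol $W_{(k_x,\pi)}$, and let $u_j=(-1)^j/\sqrt L$. Then $W_\pi\le W\le C$ and $Wu=W_\pi u$. The state $\varphi^\gamma$ has

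$$\Omega=W-(1-\gamma)W_\pi uu^T.$$

The symbol is analytic, so the entries of $W$ decay exponentially. Hence $\|W_{\mathbb{AB}}\|_1\le C$. For the restrictions $u_{\mathbb A},u_{\mathbb B}$ of $u$, the same decay gives

$$(W-W_\pi)u_{\mathbb A}=W_{\mathbb{BA}}u_{\mathbb A}-W_{\mathbb{AB}}u_{\mathbb B}=O(L^{-1/2}),$$

and likewise for $u_{\mathbb B}$.

Let $\mathsf P$ project onto the span of $u_{\mathbb A}$ and $u_{\mathbb B}$. Define $\tilde W=W_\pi\mathsf P+\mathsf P^\perp W\mathsf P^\perp$ and $\tilde\Omega=\tilde W-(1-\gamma)W_\pi uu^T$. The difference $\Omega-\tilde\Omega$ has rank at most four, so its trace norm is $O(L^{-1/2})$.

The diagonal blocks of $\Omega$ and $\tilde\Omega$ are bounded below by $W_\pi\min(f,1-f)$. On such matrices, $\log\det X$ and $X^{-1/2}$ are Lipschitz in trace norm. Mirsky's inequality thus gives $\sum_i|c_i-\tilde c_i|=O(L^{-1/2})$. Since $u$ is an eigenvector of both $W$ and $\tilde W$,

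$$\frac{\det\Omega}{\det\tilde\Omega}=\frac{\det W}{\det\tilde W}=1+O(L^{-1/2}).$$

By Eq. (S11), replacing $\Omega$ with $\tilde\Omega$ changes the entropy by $O(L^{-1/2})$, uniformly in $\gamma$.

The state with matrix $\tilde\Omega$ is a $\gamma$-independent state times a two-mode state. The latter has

$$4\nu^2=\frac{[1-(1-\gamma)f]\,[1-(1-\gamma)(1-f)]}{\gamma}=4\nu_\gamma^2.$$

Since $s(\nu_1)=0$, this proves the first part of Eq. (S13).

For the second part, $\sum_ic_i\le C\|\Omega_{\mathbb{AB}}\|_1\le C$. At $\gamma=1$ the $c_i$ stay away from $1$, so $\Delta\le C$. Lowering $\gamma$ multiplies $\det\Omega$ by $\gamma$ and decreases the block determinants. Thus $\Delta\le C/\gamma$, and Eq. (S11) applies.

### S2.4 Anharmonic roton

Let $\psi(x)=\sigma^{-1/2}\eta(x/\sigma)$, where $\eta$ is either $\psi_y$ or $\pi^{-1/4}e^{-\xi^2/2}$. We show that $S(\varphi_\psi)$ depends on $\eta$, up to a small error, only through its Shannon entropy.

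Write $q=a\,u_{\mathbb A}+a'u_{\mathbb B}+q^\perp$ with $\mathsf Pq^\perp=0$. Then $x=fa+(1-f)a'$, and $\Phi_\pi$ depends only on $a-a'$ and $q^\perp$. In the distribution $\varphi_\psi^2$, the difference $a-a'$ is independent of $x$ and has bounded variance.

Divide the real line into intervals $I_m$ of length $\ell=\sigma^{2/3}$, and set $p_m=\int_{I_m}\psi^2$. Define

$$\tilde\varphi=\sum_m\sqrt{p_m/\ell}\;\mathbf 1_{I_m}(a)\,\mathbf 1_{I_m}(a')\,\Phi_\pi.$$

Replacing $\psi$ with its root mean square on each interval costs $C\ell/\sigma$ in norm. After this replacement, $a$ and $a'$ lie in different intervals with probability at most $\langle|a-a'|\rangle/\ell$. If they lie in the same interval, so does $x$. Therefore

$$\|\tilde\varphi-\varphi_\psi\|\le C(\ell/\sigma+\ell^{-1/2})\le C\sigma^{-1/3}.\tag{S14}$$

To bound the trace norms, note that $e^{ikx}$ is a product of local unitaries. Multiplying a state by $\int\mu(k)e^{ikx}dk$ thus raises its trace norm by at most a factor $\int|\mu|$.

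The function $\psi_y(\xi)e^{\xi^2/2}$ has an integrable Fourier transform, because $\psi_y$ and $\psi_y'$ decay as $e^{-c|\xi|^3}$. So Eq. (S13) gives $\|\varphi_\psi\|_1\le C\sigma^{1/2}$.

Each normalized block of $\tilde\varphi$ is a Gaussian ring state of width $\ell$, multiplied by a smooth compactly supported function of $x/\ell$ and by local projections. Its trace norm is at most $C\ell^{1/2}$. Since $\sum_m\sqrt{p_m}\le C(\sigma/\ell)^{1/2}$, we also have $\|\tilde\varphi\|_1\le C\sigma^{1/2}$.

Different blocks are orthogonal on both $\mathbb A$ and $\mathbb B$. The local translation $(a,a')\to(a+\ell,a'+\ell)$ maps each block to the next. After normalization, therefore,

$$S(\tilde\varphi)=-\sum_mp_m\log p_m+S_{\rm block},$$

and $S_{\rm block}$ does not depend on $\eta$. The logarithmic Sobolev inequality on an interval gives

$$0\le-\sum_mp_m\log p_m+\log\ell+\int\psi^2\log\psi^2\le C\ell^2\|\psi'\|^2\le C\sigma^{-2/3}.$$

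We apply Eqs. (S10) and (S14) to both choices of $\eta$ and subtract. The term $S_{\rm block}$ cancels, leaving

$$S(\varphi_\psi)=S(\varphi^\gamma)+F(y)-\tfrac12\log(\pi e)+O(\sigma^{-1/3}\log\sigma),\qquad\gamma=\frac1{W_\pi\sigma^2}.\tag{S15}$$

### S2.5 Proof of the Theorem

For the value of $\gamma$ in Eq. (S15),

$$s(\nu_\gamma)=1+\tfrac12\log\big[f(1-f)W_\pi\sigma^2/4\big]+O(\sigma^{-2}).$$

Equations (S12), (S13) and (S15) give the right side of Eq. (6). Equations (S12) and (S13) give that of Eq. (7).

Finally, choose $\delta$ small enough for the expansions of Sec. S1, and such that the error in Eq. (S12) is $O(M^{-1/24})$. Take $p=\max(4/\delta,10)$. Then $M\ge L^{12}$, and every error is $O(L^{-1/2})$. ∎

Sections S2.3 and S2.4 assume no relation between $L$ and $\sigma$. For the effective Hamiltonian $\hat H_w+\hat H_x$, Eq. (6) therefore holds also at fixed filling, with error $o(1)$.

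## S3. Replica theory at fixed filling

Here we derive Eq. (10). We combine the expansion of a cavity action in exact matter correlation functions [16] with the locking of a zero mode between replicas, which Ref. [2] used for the superfluid phase.

### S3.1 Assumptions

1. The transition is continuous. That is, $\lambda>0$, and at the critical coupling $h=0$ is the only global minimum of $h^2/(4U_{\rm LR})+\mathcal E(h)$.
2. In the cavity-free superfluid, $G(\tau)=\langle\hat D(\tau)\hat D(0)\rangle/N$ decays exponentially in imaginary time. Higher connected correlations of $\hat D$ are extensive and integrable in the time differences.
3. Replica boundary conditions act locally. The regions $\mathbb A$ and $\mathbb B$ contribute to these correlations in proportion to their volumes, up to terms of order $L$ localized near $\tau=0$.

The phonon theory of the superfluid supports assumptions 2 and 3. The operator $\hat D$ carries momentum $(\pi,\pi)$, where there are no soft phonons. The square of the staggered field does couple to phonons, but its linear coupling is to the conserved number $M$. Its quadratic coupling produces correlations $\int d^2k\,k^2e^{-2c|k||\tau|}\propto\tau^{-4}$. The same operator has dimension three, so the cut perturbs it as $\varrho^{-3}$ at space-time distance $\varrho$. Both decays are integrable.

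### S3.2 Replica action

For integer $\alpha$, $\mathrm{Tr}\,\rho_{\mathbb A}^\alpha=Z_\alpha/Z_1^\alpha$ is built from $2\alpha$ imaginary-time half-lines, each preparing one copy of the ground state. At $\tau=0$, consecutive half-lines are joined alternately through $\mathbb B$ and $\mathbb A$. The corresponding volume fractions are $f_j=1-f$ and $f_j=f$.

On half-line $j$ we decouple the cavity term with a real field $\phi_j$, whose action is $\int d\tau\,[\phi_j^2/(4U_{\rm LR})-\phi_j\hat D/\sqrt N]$. We then expand in cumulants of $\hat D$. Odd cumulants vanish, by translation along the cut.

Using $\int_{-\infty}^\infty G\,d\tau=2m_1$ and setting $r=1/(4U_{\rm LR})-m_1$, the quadratic action is

$$\mathcal S_2=\sum_{j=1}^{2\alpha}\Big\{r\!\int\!\phi_j^2+\frac14\iint G(\tau-\tau')[\phi_j(\tau)-\phi_j(\tau')]^2+\frac{f_j}2\iint G(\tau+\tau')[\phi_j(\tau)-\phi_{j+1}(\tau')]^2\Big\}.\tag{S16}$$

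All times are positive, and $j$ is cyclic. Since $G>0$, the only zero mode at $r=0$ is a constant common to all half-lines. For slow fields, the last two terms become $m_3\int\dot\phi_j^2$ and $\frac12f_jm_2[\phi_j(0)-\phi_{j+1}(0)]^2$. The fourth cumulant adds $(\lambda/N)\int\phi_j^4$.

We now scale $\phi\sim\sigma_\phi$ and $\tau\sim\sigma_\phi^2$, with $N\sim\sigma_\phi^6$:

- A vertex with $k\ge4$ fields carries a factor $N^{1-k/2}$ and has weight $\sigma_\phi^{8-2k}$. Only $k=4$ survives.
- Further time derivatives, or localization of such a vertex at $\tau=0$, cost powers of $\sigma_\phi^{-2}$.
- Fast fluctuations shift $r$ by $O(1/N)$, far less than the critical window $N^{-2/3}$.
- Terms on the cut have weight $L\sigma_\phi^2/N\sim L^{-1/3}$. These are the leading correction.

Away from $\tau=0$, each half-line thus evolves with

$$-\frac1{4m_3}\partial_\phi^2+r\phi^2+\frac\lambda N\phi^4=\frac{-\partial_\xi^2+y\xi^2+\xi^4}{4m_3\sigma_\phi^2},\qquad\phi=\sigma_\phi\xi,\tag{S17}$$

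where $y$ and $\sigma_\phi$ are given by Eq. (9).

Choose a time $T$ with $1\ll T\ll\sigma_\phi^2$. The region $\tau>T$ prepares $\sigma_\phi^{-1/2}\psi_y(\phi_j/\sigma_\phi)$ on each half-line, up to factors that cancel against $Z_1^\alpha$.

In the region $\tau<T$, the terms in $r$ and $\lambda$ are negligible. Integrating Eq. (S16) there gives a kernel that is independent of $N$ and $y$. It depends only on the differences $\phi_j-\phi_{j+1}$, and confines them to $O(\sqrt T)\ll\sigma_\phi$. All $2\alpha$ wave functions can therefore be evaluated at their common argument:

$$\frac{\mathrm{Tr}\,\rho_{\mathbb A}^\alpha}{\mathrm{Tr}\,\rho_{\mathbb A,\rm BH}^\alpha}=[c_\alpha+o(1)]\;\sigma_\phi^{1-\alpha}\int\psi_y^{2\alpha}\,d\xi.$$

Taking the logarithm and dividing by $1-\alpha$ gives Eq. (10).

As a check, at large filling one has $m_j=8tn\,(32tv_c)^{-(j+1)/2}$ and $\lambda=tn/(32v_c^4)$. These give $\sigma_\phi=2v_c\sigma/\sqrt n$, and Eq. (9) reduces to Eq. (4). The continuation to $\alpha=1$ then agrees with Eq. (6), which was proved without replicas.

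### S3.3 Fixed chemical potential

Since $M$ is conserved, the ground state at fixed $\mu$ is the fixed-$M$ ground state that minimizes $E-\mu M$. Let $K=\partial n/\partial\mu$ in the cavity-free superfluid, and let $y_0$ be the value of $y$ at the cavity-free density.

A density shift $\delta n$ costs $N\delta n^2/(2K)$ and changes $r$ by $\delta n\,\partial_nr$. In the energy unit of Eq. (S17), the selected $y$ minimizes

$$\frac{(y-y_0)^2}{2\Lambda}+e_0(y),\qquad\Lambda=\frac{K(\partial_nr)^2}\lambda,$$

where $e_0(y)\ge-y^2/4$ is the lowest level of the quartic oscillator.

The minimizer is finite whenever $\Lambda<2$. This is exactly the condition for the fixed-$\mu$ quartic coefficient, $\lambda-K(\partial_nr)^2/2$, to be positive. The density then shifts by $O(N^{-2/3})$, which changes the area term by only $O(L^{-1/3})$. Hence $B=5/6$ in this ensemble too, and only the argument of $F$ is reparametrized.
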